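\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lm}[dfn]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\area}{{\rm area}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Short Proof of the Discrete Luo--Tian Theorem for Convex Spherical Cone-Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the 2-sphere with at least three marked points. Izmestiev, Prosanov and Wu proved that positive curvatures at these points satisfying the Luo--Tian inequalities are realized by exactly one metric in every discrete conformal class of spherical cone-metrics. We give a short derivation of this theorem from its Euclidean counterpart, using only elementary spherical geometry and Wirtinger's inequality.
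\end{abstract}

\section{Introduction}

\subsection{Prescribing curvature of cone-metrics}

A classical problem asks \emph{which cone angles can occur in a metric of constant curvature with a given conformal structure.} Let $S$ be a closed surface and $V\subset S$ be a finite set. A \emph{spherical cone-metric} on $(S,V)$ is modelled on the unit sphere away from $V$, and on a spherical cone of some angle $\omega_v$ near each $v\in V$. The numbers $\kappa_v=2\pi-\omega_v$ form its \emph{discrete curvature}. Euclidean and hyperbolic cone-metrics are defined likewise.

In the Euclidean and hyperbolic cases the only obstruction comes from the Gauss--Bonnet formula~\cite{Tro1,McO}. The spherical case is different. If $S$ is the 2-sphere and $|V|\geq 3$, then by the work of Troyanov~\cite{Tro2} and of Luo and Tian~\cite{LT}, a vector $\kappa\in(0,2\pi)^V$ is realized in a given conformal structure exactly when
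\begin{equation}\label{e1}
\sum_{v\in V}\kappa_v<4\pi
\end{equation}
and
\begin{equation}\label{e2}
\kappa_v<\sum_{w\neq v}\kappa_w\quad\text{for all }v\in V,
\end{equation}
and the realization is unique.

\subsection{Discrete conformality}

A discrete conformal change rescales the edges of a triangulation by factors attached to their endpoints~\cite{RW,Luo,BPS}. Gu, Luo, Sun and Wu~\cite{GLSW} performed such changes on Delaunay triangulations (see Definition~\ref{conf}) and solved the resulting prescribed curvature problem for Euclidean cone-metrics. The hyperbolic case followed in~\cite{GGLSW}. The spherical theorem below is due to Izmestiev, Prosanov and Wu~\cite{IPW}.

\begin{thm}\label{main}
Let $S$ be the 2-sphere and $3\leq|V|<\infty$. Suppose that a spherical cone-metric $d$ on $(S,V)$ can be triangulated into convex spherical triangles. A vector $\kappa\in(0,2\pi)^V$ is the discrete curvature of a spherical cone-metric discretely conformal to $d$ if and only if it satisfies \eqref{e1} and \eqref{e2}. In this case there is exactly one such metric.
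\end{thm}

The proof in~\cite{IPW} uses the continuity method. The conformal class is identified with a space of hyperbolic ideal cone-polyhedra, and the differential of the curvature is studied through their Hilbert--Einstein functional and horospherical links. Properness comes from a case analysis of degenerating triangles together with Alexandrov's realization and rigidity theorems in the 3-sphere. Necessity is taken from~\cite{LT}, and connectivity rests on~\cite{GLSW}. Recently Liu and Xu~\cite{LX} combined Theorem~\ref{main} with a refinement of this case analysis to realize some curvatures with negative entries.

We keep the continuity method and the theorem of~\cite{GLSW}, and dispense with the other tools just listed. There are three changes.

First, we compare the curvature $\kappa$ of a spherical metric with the curvature $\delta$ of the Euclidean metric spanned by its chords, and obtain the a priori estimate
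\begin{equation}\label{est}
2\pi-\delta_v\ \geq\ \min\Big\{\pi,\ \frac12\Big(\sum_{w\neq v}\kappa_w-\kappa_v\Big)\Big\}.
\end{equation}
By the Euclidean theorem it bounds the conformal factor up to an additive constant. Hence only the overall scale can degenerate, and the case analysis is not needed.

Second, if the scale becomes maximal, a hemisphere appears in the surface. We exclude this by inserting a circular sector at each cone-point outside the hemisphere. This replaces Alexandrov's theorems.

Third, we interpolate functions on $V$ by restrictions of linear functions on $\R^3$. This yields both the Delaunay theory and the differential of the curvature, whose non-degeneracy then follows from Wirtinger's inequality.

Several ideas are borrowed. The chordal metric, the monotonicity of $\kappa$ under scaling, its use for connectivity, and the splitting of the Jacobian into forms attached to the vertices are all in~\cite{IPW}. The splitting goes back to the theory of mixed volumes, which Bobenko and Izmestiev~\cite{BI} adapted to cone singularities. Our treatment of spherical Delaunay triangulations imitates the Euclidean one in~\cite[Section~2]{BI}; see also~\cite{BL}. The relation of spherical vertex scaling to support functions of polyhedra is studied by Izmestiev and Lam~\cite{IL}. Finally, the perimeter bound behind Lemma~\ref{hemi} is a known polyhedral version of a theorem of Toponogov. It is proved by other means in~\cite[Section~5]{BI} and in~\cite{IPW}.

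\section{Preliminaries}

\subsection{Cone-metrics and Delaunay triangulations}

From now on $S$ is the 2-sphere and $|V|\geq3$. Cone-metrics are considered up to isometries isotopic to the identity relative to $V$. We write $\kappa$ for the discrete curvature of a spherical cone-metric and $\delta$ for that of a Euclidean one. By the Gauss--Bonnet formula,
\begin{equation}\label{gb}
\sum_v\kappa_v=4\pi-\area(S),\qquad \sum_v\delta_v=4\pi.
\end{equation}

A \emph{triangulation} of a cone-metric is always geodesic, with vertex set $V$. Loops and multiple edges are allowed, and triangulations of different metrics are identified if they are isotopic relative to $V$. Spherical triangles are required to be \emph{convex}, that is, spanned by three linearly independent vectors of the unit sphere $\Sph\subset\R^3$. Let $\mathfrak M$ be the set of spherical cone-metrics that have a triangulation. We denote by $l_e$ the length of an edge $e$, and by $\vec E_v$ the set of oriented edges starting at $v$. A loop at $v$ appears in $\vec E_v$ twice.

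An edge is \emph{Delaunay} if, after its two triangles are laid out side by side, the open circumdisk of neither contains the opposite vertex of the other. A triangulation is \emph{Delaunay} if all its edges are. We use the following standard facts about a Euclidean cone-metric $g$, see~\cite{BS}. An edge $e$ is Delaunay if and only if the two angles opposite to it satisfy $\alpha_e+\alpha'_e\leq\pi$. The metric has a canonical \emph{Delaunay decomposition} with vertex set $V$, whose cells are convex polygons inscribed in circles. The Delaunay triangulations are exactly its refinements by diagonals, and in them $\alpha_e+\alpha'_e=\pi$ holds exactly on the diagonals. We write $R(g)$ for the largest circumradius of a cell.

Now let $\T$ be a triangulation of $d\in\mathfrak M$ and let $x\in\R^V$. Place a triangle $T$ of $\T$ on $\Sph$. There is a unique linear function $\la a_T(x),\cdot\ra$ that takes the values given by $x$ at the vertices of $T$. These functions agree along the edges, so they define a continuous function $f_x:S\to\R$. Lay out the triangles $T,T'$ adjacent to an edge $e$ side by side, and let $n$ be the unit normal to the plane of $e$ that points towards $T$. Then
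\begin{equation}\label{jump}
a_T(x)-a_{T'}(x)=j_e(x)\,n,\qquad\text{where}\quad j_e(x)=\la a_T(x),n\ra+\la a_{T'}(x),-n\ra .
\end{equation}
The number $j_e(x)$ does not depend on the order of $T$ and $T'$. With $\one=(1,\dots,1)\in\R^V$ we put
$$c_e=j_e(\one),\qquad t_e=\tan(l_e/2).$$

The \emph{chordal triangle} of $T$ is the flat triangle with the same vertices. Its sides are $2\sin(l_e/2)$ and its circumradius is less than $1$. The chordal triangles glue to a Euclidean cone-metric, the \emph{chordal metric} of $\T$.

\begin{lm}\label{sign}
An edge $e$ is Delaunay in $d$ if and only if $c_e\geq0$. Moreover, $c_e$ has the same sign as $\pi-\alpha_e-\alpha'_e$, where the angles are measured in the chordal metric.
\end{lm}

\begin{proof}
Let $a=a_T(\one)$. The open circumdisk of $T$ is given by $\la a,\cdot\ra>1$. The vertex $p$ of $T'$ opposite to $e$ satisfies $\la a,p\ra=1+c_e\la n,p\ra$ and $\la n,p\ra<0$. This gives the first claim.

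Let $z=a/|a|^2$ be the circumcenter of the chordal triangle of $T$, and $m$ be the midpoint of the chord of $e$. The triangle $0zm$ has a right angle at $z$, hypotenuse $|m|=\cos(l_e/2)$, and leg $zm$ of signed length $\sin(l_e/2)\cot\alpha_e$. So its signed angle $\psi\in(-\pi/2,\pi/2)$ at $0$ satisfies
$$\sin\psi=t_e\cot\alpha_e,\qquad \la a,n\ra=\frac{\sin\psi}{|z|}=\frac{\tan\psi}{|m|}.$$
Define $\psi'$ in the same way for $T'$. Then $c_e$, $\psi+\psi'$, $\cot\alpha_e+\cot\alpha'_e$ and $\pi-\alpha_e-\alpha_e'$ all have the same sign.
\end{proof}

\begin{lm}\label{chord}
Every $d\in\mathfrak M$ has a Delaunay triangulation, and its chordal metric $\Phi(d)$ does not depend on the choice of this triangulation. The map $\Phi$ is a bijection from $\mathfrak M$ onto the set of Euclidean cone-metrics with $R<1$. The metrics $d$ and $\Phi(d)$ have the same Delaunay triangulations.
\end{lm}

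\begin{proof}
Write $h_\T$ for the function $f_\one$ of a triangulation $\T$. On regions laid out on $\Sph$ we extend it homogeneously of degree one. By \eqref{jump}, over two adjacent triangles it is the maximum of two linear functions if $c_e\geq0$, and the minimum of two different ones if $c_e<0$.

\emph{Existence.} The metric $d$ has finitely many triangulations. Indeed, fix one of them. A sufficiently short geodesic segment crosses its edges a bounded number of times, because a segment near a vertex is seen from that vertex at an angle less than $\pi$. Hence the geodesics of length less than $\pi$ between points of $V$ run through finitely many chains of triangles. Such a geodesic develops to a minor great arc, so it is determined by its chain and its two end corners.

Choose $\T$ minimizing $\int_S h_\T$, and suppose that $c_e<0$ for some $e$. The triangles at $e$ are distinct: otherwise $\alpha_e,\alpha'_e$ would be the base angles of an isosceles triangle, contrary to Lemma~\ref{sign}. Both triangles lie in the closed circumdisk of one of them, which is smaller than a hemisphere and has the ends of $e$ on its boundary. Hence they form a strictly convex quadrilateral, and replacing $e$ by the other diagonal gives a triangulation $\T'$. Over this quadrilateral $h_\T$ is concave, and it is not linear on the new triangles. So $h_{\T'}\leq h_\T$ and $h_{\T'}\neq h_\T$, a contradiction.

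\emph{Independence.} Let $\T$ and $\T'$ be Delaunay. On the cone over a triangle of $\T'$ the function $h_\T$ is convex, the function $h_{\T'}$ is linear, and both equal $1$ at the three vertices. Thus $h_\T\leq h_{\T'}$, and by symmetry $h_\T=h_{\T'}$. The chordal metric is induced by the map $p\mapsto p/h_\T(p)$, so it is the same for $\T$ and $\T'$.

\emph{The inverse map.} Given $g$ with $R(g)<1$, inscribe each Delaunay cell in $\Sph$ and project it from the origin. The resulting spherical polygons glue to a metric $\Psi(g)\in\mathfrak M$. By Lemma~\ref{sign}, both $\Phi$ and $\Psi$ carry Delaunay triangulations to Delaunay triangulations. They are inverse to each other triangle by triangle.
\end{proof}

\subsection{Discrete conformal equivalence}

Put $\ell_e=l_e$ for a Euclidean cone-metric and $\ell_e=2\sin(l_e/2)$ for a spherical one.

\begin{dfn}[\cite{GLSW,IPW}]\label{conf}
Two cone-metrics of the same type are \emph{discretely conformal} if they are the ends of a finite chain of such metrics $d_i$, equipped with Delaunay triangulations $\T_i$, with the following property. For each $i$, either $d_{i+1}=d_i$, or $\T_{i+1}=\T_i$ and there is $u\in\R^V$ such that $\ell_e(d_{i+1})=\exp\big(\frac{u_v+u_w}2\big)\,\ell_e(d_i)$ for all edges $e=vw$ of $\T_i$.
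\end{dfn}

The following theorem collects the results of~\cite{GLSW} that we use. The parametrization is constructed in Section~4 there, the finiteness in (a) is due to Akiyoshi~\cite{Aki}, and (b) is the main theorem of~\cite{GLSW} combined with invariance of domain.

\begin{thm}\label{glsw}
Every discrete conformal class of Euclidean cone-metrics on $(S,V)$ has a bijective parametrization $u\mapsto g_u$ by $\R^V$ such that $g_{u+s\one}=\exp(s)\,g_u$ and the following hold.

(a) The sets $C(\T)=\{u:\T\text{ is Delaunay for }g_u\}$ are closed, and only finitely many of them are non-empty. On $C(\T)$ the length of an edge $e=vw$ of $\T$ is a constant multiple of $\exp\big(\frac{u_v+u_w}2\big)$.

(b) The curvature $\delta(u)$ of $g_u$ induces a homeomorphism from $\R^V/\R\one$ onto
$$\Delta=\Big\{\delta\in(-\infty,2\pi)^V:\ \sum_v\delta_v=4\pi\Big\}.$$
\end{thm}

Fix $d\in\mathfrak M$ and apply the theorem to the class of $\Phi(d)$. The function $R(u)=R(g_u)$ is continuous by (a), and $R(u+s\one)=\exp(s)R(u)$. On the open set $U=\{u:R(u)<1\}$ we define $d_u=\Phi^{-1}(g_u)$.

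\begin{lm}\label{param}
The map $u\mapsto d_u$ is a bijection from $U$ onto the discrete conformal class of $d$.
\end{lm}

\begin{proof}
By Lemma~\ref{chord}, $\Phi$ turns a spherical chain into a Euclidean one. So every metric in the class of $d$ equals $d_u$ for a unique $u\in U$. Conversely, let $u\in U$ and take a Euclidean chain from $\Phi(d)$ to $g_u$. Scale the whole chain down until $R<1$ for all its members, and add one scaling step at each end. Then $\Phi^{-1}$ turns it into a chain from $d$ to $d_u$.
\end{proof}

\subsection{Discrete curvature}

We regard the cone angles $\omega_v$ and the curvatures $\kappa_v$ of $d_u$ as functions on $U$. The derivative of $\omega_v$ in the direction $x\in\R^V$ is denoted by $\dot\omega_v(x)$.

Fix a Delaunay triangulation of $d_u$ and a vertex $v$. The directions at $v$ form a circle of length $\omega_v$. Let $\phi_x(\theta)$ be the derivative of $f_x$ at $v$ in the direction $\theta$. In the direction of an edge $\vec e$ from $v$ to $w$ we have
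\begin{equation}\label{phi}
\phi_x(\vec e\,)=\frac{x_w-x_v\cos l_e}{\sin l_e},\qquad\text{in particular}\quad\phi_\one(\vec e\,)=t_e.
\end{equation}
In a triangle $T$ the function $\phi_x$ is the scalar product of $a_T(x)$ with the unit tangent vector. Hence it is continuous, it satisfies $\phi_x''+\phi_x=0$ between the edges, and $\phi_x'$ jumps by $j_e(x)$ at $\vec e$. Integration by parts gives
\begin{equation}\label{Q}
Q_v(x,y):=\int_0^{\omega_v}(\phi_x\phi_y-\phi_x'\phi_y')\,d\theta=\sum_{\vec e\in\vec E_v}\phi_x(\vec e\,)\,j_e(y).
\end{equation}
Note that the form $Q_v$ is symmetric.

\begin{lm}\label{der}
The function $\omega_v$ is $C^1$ on $U$, and
$$\dot\omega_v(x)=\sum_{\vec e\in\vec E_v}t_e\,j_e(x)=Q_v(\one,x).$$
\end{lm}

\begin{proof}
First keep the triangulation fixed. Let a triangle $T$ have vertices $p_1,p_2,p_3\in\Sph$, and put $a=a_T(x)$, so that $\la a,p_i\ra=x_i$. The velocities $\dot p_i=x_ip_i-a$ are tangent to $\Sph$ and give
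$$\big(1-\la p_i,p_k\ra\big)^{\textstyle\cdot}=(x_i+x_k)\big(1-\la p_i,p_k\ra\big).$$
Since $2-2\la p_i,p_k\ra$ is the squared chord length, they realize the variation $\dot u=x$.

Let $\tau$ be the unit tangent at $p_1$ to the side $e=p_1p_2$, and $n$ be the inward unit normal of this side. Differentiate $p_2=p_1\cos l_e+\tau\sin l_e$ and take the scalar product with $n$. As $\la\dot p_1,n\ra=\la\dot p_2,n\ra=-\la a,n\ra$, we get $\la\dot\tau,n\ra=-t_e\la a,n\ra$. So this side turns outwards at $p_1$ with speed $t_e\la a,n\ra$, and the derivative of the angle at $p_1$ is the sum of two such terms. Summing over the corners at $v$ proves the formula for a fixed triangulation.

By the symmetry of $Q_v$, the result equals $\sum_{\vec e\in\vec E_v}\phi_x(\vec e\,)c_e$. Here $c_e$ vanishes on the diagonals of Delaunay cells, and on the other edges it depends only on the adjacent cells. So the result is the same for all Delaunay triangulations of $d_u$. Thus $U$ is covered by finitely many relatively closed sets $C(\T)\cap U$, on each of them $\omega_v$ is the restriction of a smooth function, and the differentials of these functions agree on the overlaps. Hence $\omega_v$ is $C^1$.
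\end{proof}

\begin{lm}\label{scale}
Let $u\in U$. As $s$ decreases from $0$ to $-\infty$, the curvature $\kappa_v(u+s\one)$ increases to $\delta_v(u)$. Moreover, there are numbers $m_e\geq0$, one for each edge of a Delaunay triangulation of $d_u$, such that
$$\delta_v(u)-\kappa_v(u)=\sum_{\vec e\in\vec E_v}m_e\quad\text{for all }v\in V.$$
\end{lm}

\begin{proof}
The triangulation stays Delaunay along the ray, and $\dot\omega_v(\one)=\sum_{\vec e\in\vec E_v}t_ec_e$ has non-negative terms. As $s\to-\infty$, the chordal triangles shrink while keeping their shapes, so the spherical angles tend to the chordal ones. Take $m_e=\int_{-\infty}^0t_ec_e\,ds$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Outline of the proof}

Let $U_C=\{u\in U:\kappa_v(u)>0\text{ for all }v\}$, and let $K\subset(0,2\pi)^V$ be the open convex set given by \eqref{e1} and \eqref{e2}. We will prove four lemmas.

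\begin{lm}\label{infrig}
The map $\kappa$ is a local diffeomorphism on $U_C$.
\end{lm}

\begin{lm}\label{nec}
We have $\kappa(U_C)\subset K$.
\end{lm}

\begin{lm}\label{proper}
If $u^k\in U_C$ and $\kappa(u^k)\to\bar\kappa\in K$, then a subsequence of $u^k$ converges in $U_C$.
\end{lm}

\begin{lm}\label{connect}
The set $U_C$ is non-empty and connected.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{main}]
The first three lemmas say that $\kappa:U_C\to K$ is a proper local homeomorphism, hence a covering. Its base is convex, and its total space is non-empty and connected, so it is a bijection. By Lemma~\ref{param}, this is the statement of the theorem.
\end{proof}

\subsection{Infinitesimal rigidity}

Wirtinger's inequality states that $\int\phi'^2\geq(2\pi/\omega)^2\int\phi^2$ for every continuous piecewise $C^1$ function $\phi$ with zero mean on a circle of length $\omega$.

\begin{proof}[Proof of Lemma~\ref{infrig}]
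Let $u\in U_C$, and suppose that $\dot\omega_v(x)=Q_v(\one,x)=0$ for all $v$. We must show that $x=0$. By \eqref{phi}, the values of $\phi_x$ on the two orientations of an edge $e=vw$ add up to $(x_v+x_w)t_e$. So \eqref{Q} and Lemma~\ref{der} give
\begin{equation}\label{sum}
\sum_vQ_v(x,x)=\sum_{e=vw}(x_v+x_w)\,t_e\,j_e(x)=\sum_vx_v\,\dot\omega_v(x)=0.
\end{equation}

Fix $v$. Some edge of the Delaunay decomposition starts at $v$, so $Q_v(\one,\one)=\sum_{\vec e\in\vec E_v}t_ec_e>0$. The function $\phi_\one$ is positive in the directions of the edges, and hence in all directions. Therefore $\phi_x-\lambda\phi_\one$ has zero mean for some $\lambda\in\R$. Since $\omega_v<2\pi$, Wirtinger's inequality yields
$$Q_v(x,x)+\lambda^2Q_v(\one,\one)=Q_v(x-\lambda\one,x-\lambda\one)\leq0,$$
with equality only if $\phi_x=\lambda\phi_\one$. Thus $Q_v(x,x)\leq0$, with equality only if $\phi_x=0$.

By \eqref{sum}, $\phi_x$ vanishes at every vertex. Then $x_w=x_v\cos l_e$ and $x_v=x_w\cos l_e$ for each edge $e=vw$. As $|\cos l_e|<1$, we get $x=0$.
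\end{proof}

\subsection{Necessity}\label{secnec}

We recall the elementary properties of shortest paths in a spherical cone-metric with all $\kappa_v>0$. Such a path has no point of $V$ in its interior, since on one side of that point it would make an angle less than $\pi$. So it develops to a great arc. Its length is at most $\pi$, because a longer great arc can be shortened by a small perturbation. Finally, shortest paths from a common point to two different points of $V$ do not meet again. Otherwise, switching from one to the other would give a shortest path with a corner or with a point of $V$ in its interior.

\begin{proof}[Proof of Lemma~\ref{nec}]
Inequality \eqref{e1} follows from \eqref{gb}. For \eqref{e2} we use Bishop's area comparison argument. The geodesics of length at most $\pi$ issuing from $v$ cover $S$, so in polar coordinates
$$4\pi-\sum_w\kappa_w=\area(S)\leq\int_0^{\omega_v}\!\!\int_0^\pi\sin r\,dr\,d\theta=4\pi-2\kappa_v .$$
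This is the non-strict form of \eqref{e2}. The set $\kappa(U_C)$ is open by Lemma~\ref{infrig}, so the inequality is strict.
\end{proof}

\subsection{Properness}

\subsubsection{Two comparison lemmas}

\begin{lm}\label{apriori}
Estimate \eqref{est} holds for all $u\in U$ and $v\in V$.
\end{lm}

\begin{proof}
Take a Delaunay triangulation of $g_u$. Suppose that it has a loop $e$ at $v$. The loop separates $S$, so its two triangles are distinct. Their four angles adjacent to $e$ are all at $v$, whence $2\pi-\delta_v\geq2\pi-\alpha_e-\alpha'_e\geq\pi$.

If there is no loop at $v$, then every edge appears in $\vec E_v$ at most once. By Lemma~\ref{scale} and \eqref{gb},
$$\delta_v-\kappa_v\leq\sum_em_e=\frac12\sum_w(\delta_w-\kappa_w)=2\pi-\frac12\sum_w\kappa_w .$$
This rearranges to $2\pi-\delta_v\geq\frac12\big(\sum_{w\neq v}\kappa_w-\kappa_v\big)$.
\end{proof}

\begin{lm}\label{hemi}
Let a spherical cone-metric on $(S,V)$ be glued side to side from spherical polygons, with vertex set $V$. If one of the polygons is a hemisphere $H$ with at least three vertices on its boundary, then $\kappa_v\leq0$ for some $v$.
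\end{lm}

\begin{proof}
Suppose that all cone angles are less than $2\pi$. The angles of $H$ equal $\pi$, so its vertices are distinct points of $V$, and $H$ is embedded. The closure $D$ of $S\setminus H$ is then a disk of perimeter $2\pi$. Its boundary is geodesic except at three or more corners, whose angles are less than $\pi$.

Join the center of $H$ by a shortest path to each $v\in V$ in the interior of $D$. By Section~\ref{secnec}, the parts of these paths in $D$ are disjoint geodesic segments of lengths $r_v\leq\pi/2$. They leave $\partial D$ orthogonally, away from the corners, and do not return to it. Cut $D$ along each segment and insert a spherical sector with center $v$, radius $r_v$ and angle $\kappa_v$. We obtain a disk $D'$ without interior cone-points, of perimeter
$$2\pi+\sum_{v\in V\setminus H}\kappa_v\sin r_v\geq2\pi .$$
The new boundary arcs are convex since $r_v\leq\pi/2$, and they join the old ones at angles $\pi$. So $D'$ has a locally convex boundary with the same corners as $D$.

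Consider the developing map $D'\to\Sph$. By local convexity, a shortest path between interior points of $D'$ avoids the boundary. Hence it develops to a great arc of length at most $\pi$. So the developing map preserves distances, and $D'$ is isometric to a convex domain in $\Sph$. This domain has at least three corners, so it is not a lune, and therefore it lies in an open hemisphere. Then it lies in a round disk of perimeter less than $2\pi$. This contradicts the monotonicity of the perimeter of convex domains under inclusion.
\end{proof}

\subsubsection{Proof of Lemma~\ref{proper}}

\begin{proof}
Write $u^k=y^k+s_k\one$ with $R(y^k)=1$ and $s_k<0$. Since $\bar\kappa$ satisfies \eqref{e2}, Lemma~\ref{apriori} shows that $\delta(y^k)=\delta(u^k)$ stays in a compact subset of $\Delta$. The level set $\{R=1\}$ projects homeomorphically onto $\R^V/\R\one$. So by Theorem~\ref{glsw}(b) we may pass to a subsequence with $y^k\to y$, $R(y)=1$, and $s_k\to s\in[-\infty,0]$. If $-\infty<s<0$, then $u^k$ converges to a point of $U$ with curvature $\bar\kappa$, and we are done.

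If $s=-\infty$, then all Delaunay triangles of $d_{u^k}$ shrink to points. Their number is fixed, so the area tends to zero. By \eqref{gb}, this contradicts \eqref{e1} for $\bar\kappa$.

Suppose that $s=0$. For a fixed $\sigma<0$ and large $k$, Lemma~\ref{scale} gives $\kappa_v(y^k+\sigma\one)\geq\kappa_v(u^k)$. Hence
\begin{equation}\label{lower}
\kappa_v(y+\sigma\one)\geq\bar\kappa_v>0\quad\text{for all }\sigma<0\text{ and }v\in V.
\end{equation}

Every Delaunay cell of $g_y$ with circumradius $1$ contains its circumcenter in the interior. Indeed, let $e$ be a side of the cell. In a Delaunay triangulation let $\alpha_e$ be the angle opposite to $e$ in this cell, and $R'\leq1$ be the circumradius on the other side of $e$. Then $2\sin\alpha_e=\ell_e=2R'\sin\alpha'_e\leq2\sin\alpha'_e$. Together with $\alpha_e+\alpha'_e<\pi$, this forces $\alpha_e<\pi/2$.

The metric $d_{y+\sigma\one}$ is glued from the cells of $g_y$, scaled by $\exp(\sigma)$, inscribed in $\Sph$ and projected from the origin. Let $\sigma\to0$. The cells of circumradius less than $1$ give convex spherical polygons in the limit. By the previous paragraph, the cells of circumradius $1$ give hemispheres, and there is at least one such cell. The side lengths and the angles converge, so the limit polygons glue to a spherical cone-metric. All its curvatures are positive by \eqref{lower}, which contradicts Lemma~\ref{hemi}.
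\end{proof}

\subsection{Connectivity}

\begin{proof}[Proof of Lemma~\ref{connect}]
The convex set $\Delta_+=\Delta\cap(0,2\pi)^V$ is non-empty since $|V|\geq3$. By Theorem~\ref{glsw}(b), the map $\delta:\R^V\to\Delta$ is open and surjective, and its fibers are the lines parallel to $\one$. By Lemma~\ref{scale}, the open set $U_C$ meets such a line exactly when the line lies over $\Delta_+$, and the intersection is then a ray. Thus $\delta:U_C\to\Delta_+$ is an open surjection with connected fibers onto a connected set. Hence $U_C$ is non-empty and connected.
\end{proof}

\end{document}
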